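\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rest}{{\upharpoonright}}

\title{Non-structure in ZFC from 2-instability over a predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah and Usvyatsov conjectured that a countable theory which is $n$-unstable over a predicate $P$ has many models over $P$. We prove non-structure in ZFC for $n=2$, the first value at which instability can occur. If the models of $T$ are stable over $P$ and $T$ is $2$-unstable, then for every uncountable $\mu$ there are $\mu^{\aleph_1}$ models of cardinality $\mu$ which have the same $P$-part and are pairwise non-isomorphic over it. This is the maximal number for a proper class of cardinals. If some model is unstable over $P$, then no cardinal bounds the number of models with a given $P$-part. No forcing, prediction principle or assumption on cardinal arithmetic is used.
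\end{abstract}

\section{Introduction}

Let $T$ be a countable complete theory with a distinguished unary predicate $P$. By a \emph{lift} of a model $N$ of the theory of $P$ we mean a model of $T$ whose $P$-part is $N$. Lifts are counted up to isomorphisms that fix $N$ pointwise. Gaifman \cite{Gai} asked whether uniqueness of lifts implies their existence. Shelah and Usvyatsov \cite{SU25} approached this question through a sequence of properties, $n$-stability over $P$. They proved that if $T$ is $n$-stable for all $n$, then every $N$ has a lift. They also proposed that each of these properties is a dividing line.

\begin{con}[\cite{SU25}]\label{con}
Suppose that $T$ is $n$-unstable over $P$ for some $n$. Then for all sufficiently large regular $\lambda$ and all $\mu\ge\lambda$, there are $2^\lambda$ models of $T$ of cardinality $\mu$, pairwise non-isomorphic over $P$.
\end{con}

A weaker conjecture in \cite{SU25} assumes in addition that $T$ is stable at the lower levels, and a version in forcing extensions is suggested there as a more accessible goal. Indeed, the known non-structure theorems for instability over $P$ use set-theoretic hypotheses or forcing \cite{PS,Sh86}.

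In this paper we work in ZFC and treat $n=2$. Here $2$-stability means stability over $P$ of all sets $M\cup N$, where $M\models T$ and $N$ is an elementary extension of $P^M$. As in \cite{SU25}, we assume throughout that $P$ is very stably embedded (Hypothesis \ref{hyp1}).

\begin{theorem}\label{main}
Suppose that the models of $T$ are stable over $P$, and that $T$ is $2$-unstable over $P$. Then for every $\mu\ge\aleph_1$, some $N$ of cardinality $\mu$ has at least $\mu^{\aleph_1}$ lifts of cardinality $\mu$.
\end{theorem}

So the maximal number $2^\mu$ is attained at $\mu=\aleph_1$, and at every uncountable strong limit cardinal of cofinality $\aleph_0$ or $\aleph_1$. The count in Conjecture \ref{con} holds for all $\lambda$ and all $\mu\ge2^\lambda$. The assumption on models is the standing Hypothesis 2 of \cite{SU25}. It is automatic if $T$ has no two-cardinal models, which is the setting of \cite{Sh86}. When it fails, we obtain a weaker count, still in ZFC.

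\begin{theorem}\label{main2}
Suppose that some model of $T$ is unstable over $P$. Then for every cardinal $\lambda$ there are arbitrarily large $\mu$ such that some $N$ of cardinality $\mu$ has at least $\lambda$ lifts of cardinality $\mu$.
\end{theorem}

Thus a theory for which the number of lifts is bounded is $2$-stable. These results fall short of the full conjecture. We prove nothing for $n\ge3$, and for $n=2$ we do not cover all pairs $\lambda\le\mu$. In particular, Gaifman's question is not settled here.

The next section describes the setting and the method.

\section{Background: stability over a predicate}

\subsection{Setting}

We work in a monster model $\cC$ of $T$, and write $P$ also for $P^\cC$. For a set $A$, let $P^A=A\cap P$. The theory of the substructure $P$ is denoted by $T^P$. Lower case letters may denote tuples.

\begin{hyp}\label{hyp1}
$T$ has quantifier elimination in a countable relational language $L$, and $P$ is infinite and stably embedded.
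\end{hyp}

So the structure induced on $P$ is that of $T^P$. Moreover, for every formula $\varphi(x,z)$ there is $\Psi(z,v)$ such that each set $\varphi(a,P)$ equals $\Psi(P,p)$ for some $p$ in $P$.

We use the basic properties of special models \cite{CK}. They exist in all large strong limit cardinals, and are determined by their theory and cardinality. Their reducts are special. A special model $K$ is $\cf|K|$-saturated and strongly $\cf|K|$-homogeneous.

\subsection{Basic definitions}

The following notions come from \cite{PS,SU22,SU25}.

\begin{de}
\begin{enumerate}
\item A set $A$ is \emph{complete} if every nonempty $A$-definable subset of a power of $P$ contains a tuple from $P^A$.
\item For complete $A$, let $S_*(A)$ be the set of types $\tp(c/A)$, with $c$ finite, such that $Ac$ is complete and $P^{Ac}=P^A$.
\item A complete set $A$ is \emph{stable} (over $P$) if $|S_*(A')|\le|A'|^{\aleph_0}$ whenever $A'\equiv A$ as substructures of $\cC$.
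\item $T$ is \emph{$2$-stable} if $M\cup N$ is stable whenever $M\prec\cC$ and $P^M\preceq N\prec P$.
\end{enumerate}
\end{de}

A \emph{$P$-map} is a map $f$ with small domain such that $f\cup\id_P$ is elementary. We say that $\varphi(c,y)$ \emph{separates} two tuples if exactly one of them satisfies it.

\subsection{The method}

Many types over $M\cup N$ do not immediately give many models, because an isomorphism over $P$ can move $M$. One usually overcomes this by predicting the isomorphism. We construct instead a direct system of length $\omega_1$, in which each map depends on finitely many integer parameters, and we substitute indiscernibles for the parameters. Different substitutions give lifts of the same $N$. If two of these lifts are isomorphic, then the first inherits from the second automorphisms that move its own parameters.

We isolate two configurations which exclude such automorphisms. In the first, the parameters are recorded by definable functions into $P$. In the second, they are recorded only by the truth values of a formula. Section \ref{sec:trees} shows that, if models are stable, $2$-instability produces one of the two. Section \ref{sec:many} constructs the models.

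\subsection{Previous work}

Pillay and Shelah \cite{PS} introduced stability over $P$, and obtained many models from an unstable model under set-theoretic hypotheses. Shelah \cite{Sh86} obtained non-structure in forcing extensions from unstable models and, for theories without two-cardinal models, from unstable systems. Hart and Shelah \cite{HS} showed that categoricity over $P$ can hold in the first few $\aleph_k$ and fail later. The structure side is developed in \cite{SU22,SU25}. See \cite{Pil} for a survey.

Zhang \cite{Zh} gave counterexamples to the Generalized Gaifman Conjecture of \cite{SU25}. In these, the structure induced on $P$ is richer than $T^P$, so Hypothesis \ref{hyp1} fails. Zhang also asked whether the number of lifts can be bounded when some $N$ has no lift. Corollary \ref{co:zhang} gives a partial answer.

Our use of ladders on $\omega_1$ is modelled on Shelah's non-structure arguments for unsuperstable theories \cite{Sh90}, and on the construction of almost free groups \cite{EM}.

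\section{Basic facts}

The lemmas of this section are standard. For the first, compare the appendix of \cite{CH}.

\begin{lem}\label{maps}
Let $A$ be complete.
\begin{enumerate}
\item If $P^A\subseteq N\prec P$, then $A\cup N$ is complete.
\item Let $f$ be an elementary map on $A$, and let $g\supseteq f\rest P^A$ be an elementary map on a subset of $P$. Then $f\cup g$ is elementary. In particular, if $f$ fixes $P^A$ pointwise, it is a $P$-map.
\item A $P$-map extends to a $P$-map on any larger small set.
\item If $K$ is a special model, then a $P$-map between subsets of $K$ of size less than $\cf|K|$ extends to an automorphism of $K$ over $P^K$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in A$, completeness gives $p\in P^A$ with $\varphi(a,P)=\Psi(P,p)$. This proves (1) and (2). For (3), enlarge the given set to a complete set $B$, extend the union of the given map and $\id_{P^B}$ to an elementary map on $B$, and apply (2). For sets of size at most $\nu$, this can be done inside any $\nu^+$-saturated model containing them. So (4) follows by the usual back-and-forth along a specializing chain.
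\end{proof}

\begin{lem}\label{expand}
Let $T_1\supseteq T^P$ be a complete theory in a countable relational language. Let $T^+$ consist of $T$ and the statements that the new relations live on $P$ and make it a model of $T_1$. Then:
\begin{enumerate}
\item $T^+$ is complete, $P$ is stably embedded, and its induced structure is that of $T_1$.
\item Tuples with the same $L$-type over $P$ have the same type over $P$ in $T^+$.
\item If $A$ is complete for $T$ and $P^A\prec P$ for $T_1$, then $A$ is complete for $T^+$. Restriction to $L$ is a bijection between the two versions of $S_*(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Between $\aleph_1$-saturated models of $T^+$, consider the $L$-elementary maps $f$ on countable $L$-complete sets $A$ such that $f\rest P^A$ is $T_1$-elementary. There are such maps, with $A\prec P$. Given a larger countable $L$-complete set $B$, extend $f\rest P^A$ to a $T_1$-elementary map on $P^B$. Its union with $f$ is $L$-elementary by Lemma \ref{maps}(2), so it extends to $B$. Hence these maps form a back-and-forth system, and are elementary for $T^+$. The same follows for such maps on uncountable complete sets.

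This gives completeness of $T^+$, and (2). It also shows that a subset of a power of $P$ which is $T^+$-definable over an $L$-complete set $A$ (or over $\emptyset$) is a union of $T_1$-types over $P^A$ (or over $\emptyset$). By compactness, it is $T_1$-definable over that set. The remaining assertions follow.
\end{proof}

The lifts of a model of $T_1$ are the same as the lifts of its reduct, and so are the isomorphisms between them. We may therefore replace $T$ by the Morleyization of $T^+$ when counting lifts.

The next lemma is the argument of the Chang--Makkai theorem (see \cite{CK}). We call $\tp(c/A)$ \emph{definable} if each set $\varphi(c,A)$ is definable with parameters in the structure $A$.

\begin{lem}\label{cm}
If $A$ is stable, then every type in $S_*(A)$ is definable. If $T$ is $2$-unstable, then there are $M$ and $N\succeq P^M$ with $|S_*(M\cup N)|>|M\cup N|^{\aleph_0}$.
\end{lem}

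\begin{proof}
Suppose that $\tp(c/A)\in S_*(A)$ and that $\varphi(c,A)$ is not definable. Take a model $M_1\supseteq Ac$. Take a special elementary extension $(M_1',A',c)$ of $(M_1,A,c)$, whose cardinality $\chi$ is a strong limit of cofinality $\aleph_1$. Then $\tp(c/A')\in S_*(A')$, and $R=\varphi(c,A')$ is not definable in $A'$.

Let $D\subseteq A'$ have size at most $\nu$ and lie in a $\nu^+$-saturated member of the specializing chain. That member contains two tuples which have the same type over $D$ in $A'$ and are separated by $R$. So a back-and-forth construction of an automorphism of $A'$ can branch at each of its $\chi$ steps, and $R$ has $2^\chi$ images under $\Aut(A')$. By quantifier elimination, $\Aut(A')$ acts on $S_*(A')$. Hence $|S_*(A')|=2^\chi>\chi^{\aleph_0}$. This proves the first assertion.

If $M\cup N$ is unstable, then by counting definitions some $A\equiv M\cup N$ carries a non-definable type in $S_*(A)$. The special structure $A'$ above is isomorphic to the reduct of a special model of the theory of the pair $(M\cup N,M)$. So it has the required form.
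\end{proof}

Let $M,N$ be as in the second assertion. Well-order $P^M$, and let $T_1$ be the theory of $(P^M,<)$. Embed $N$ elementarily over $P^M$ in the reduct of an elementary extension $N^+$ of $(P^M,<)$, with $|N^+|=|N|$. By Lemmas \ref{maps}(1) and \ref{expand}(3), the set $M\cup N^+$ still has too many types in $T^+$. If the models of $T$ are stable, so are those of $T^+$. Likewise, a model with too many types keeps them when its $P$-part is well-ordered. So for both main theorems we may assume the following, and we do so until the end of Section \ref{sec:models}.

\begin{hyp}\label{hyp2}
$P$ carries a $\emptyset$-definable linear order in which every nonempty definable subset has a least element.
\end{hyp}

Order the powers of $P$ lexicographically. By a \emph{$P$-function} we mean a $\emptyset$-definable function with values in a power of $P$. Let
\[
\pi(A)=\dcl(A)\cap P .
\]
By taking least witnesses, we obtain the following facts.
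\begin{itemize}
\item $A\cup\pi(A)$ is complete. Hence an automorphism fixing $\pi(A)$ pointwise restricts to a $P$-map on $A$.
\item $\tp(a/P)$ is determined by the values of the $P$-functions at $a$.
\item $\pi(A\cup D)=\pi(\pi(A)\cup D)$ for $D\subseteq P$, by Lemma \ref{maps}(1).
\end{itemize}

\section{Trees of embeddings}\label{sec:trees}

\subsection{Two configurations}

For $\eta\in\omega^{<\omega}$ and $j<\omega$, we write $\eta j$ for the concatenation.

\begin{de}\label{tree}
A \emph{tree of embeddings} consists of countable models $M_0\preceq M_1\preceq\dots\preceq W$ and $P$-maps $\sigma^k_\eta:M_{|\eta|}\to W$, for $k<\omega$ and $\eta\in\omega^{<\omega}$, such that $\sigma^k_\emptyset=\id$ and $\sigma^k_\eta\subseteq\sigma^k_{\eta j}$.

It is of \emph{type I} if $\sigma_\eta=\sigma^k_\eta$ does not depend on $k$, and there are a $P$-function $F$ and finite tuples $c\in W$ and $y_\eta\in M_{|\eta|+1}$ such that, for each $\eta$, the values $F(c,\sigma_{\eta j}y_\eta)$, $j<\omega$, are distinct.

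It is of \emph{type II} if there are formulas $\varphi,\theta$, a $P$-function $G$, and finite tuples $a\in M_0$, $c^k,w^k\in W$, $d^k\in P^W$ and $y_{\eta,i}\in M_{|\eta|+1}$ such that:
\begin{itemize}
\item[(a)] $\theta(w^k,d^k,a)$ holds;
\item[(b)] $G(w^l,\sigma^k_\eta y)=G(w^l,y)$ for $l<k$ and $y\in M_{|\eta|}$;
\item[(c)] if $\varphi(c^k,\cdot)$ separates two tuples $y,y'$ in the range of $\sigma^k_\eta$, then $G(w,y)\ne G(w,y')$ for every $w$ satisfying $\theta(w,d^k,a)$;
\item[(d)] $\varphi(c^k,\cdot)$ separates $\sigma^k_{\eta j}y_{\eta,j}$ from $\sigma^k_{\eta j}y_{\eta,i}$ whenever $i>j$.
\end{itemize}
\end{de}

The maps will be obtained from trees of tuples, as follows.

\begin{lem}\label{straight}
Let $(M_m)_{m<\omega}$ be an elementary chain of countable models. Let $b_\eta$ be tuples such that $b_{\eta j}$ and $b_\eta$ have the same type over $M_{|\eta|}\cup P$. Then there are maps $\sigma_\eta$ on $M_{|\eta|}$, with $\sigma_\emptyset=\id$ and $\sigma_\eta\subseteq\sigma_{\eta j}$, such that each $\sigma_\eta\cup\{b_\eta\mapsto b_\emptyset\}$ is a $P$-map.
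\end{lem}

\begin{proof}
Given $\sigma_\eta$, the map $\sigma_\eta\cup\{b_{\eta j}\mapsto b_\emptyset\}$ is a $P$-map. Extend it to $M_{|\eta|+1}$ by Lemma \ref{maps}(3).
\end{proof}

\subsection{Functions into $P$}

For a model $M$ and a finite tuple $c$, let $M\langle c\rangle$ be the expansion of $M$ by all the sets $\psi(c,M)$. The predicates of any model $M'$ of its theory describe a complete type over $M'$. For a countable tuple $d$ in $P$, let $M[d]$ be the expansion of $M$ by all the sets $\psi(d,P^M)$. This is an expansion of the kind considered in Lemma \ref{expand}. By Lemma \ref{maps}(2), an automorphism of $M[d]$ extends to an automorphism of $\cC$ fixing $d$.

If $d=H(c,a)$, with $H$ a $P$-function and $a\in M$, then $M[d]$ is definable in $M\langle c\rangle$, uniformly in $a$. So statements about $M[d]$ can be expressed in $M\langle c\rangle$.

\begin{lem}\label{finite}
Assume that there is no tree of type I. Let $M$ be a model, $c$ a finite tuple and $F(x,y)$ a $P$-function. Then there are finite tuples $a\in M$ and $d\in\pi(ac)$, finitely many $P$-functions $h_l$, and formulas $\rho_l(y,r)$ of $M[d]$ with parameter $a$, such that for every $y\in M$ there is $l$ with
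\[
\{h_l(d,r): r\in P^M,\ M[d]\models\rho_l(y,r)\}=\{F(c,y)\}.
\]
\end{lem}

\begin{proof}
Once the formulas and functions are fixed, the existence of a suitable $a$ is a sentence of $M\langle c\rangle$. So we may assume that $M\langle c\rangle$ is special, with cardinality of uncountable cofinality.

We claim that there is a countable $C\subseteq M$ with the following property: for every $y\in M$, each automorphism of $\cC$ which preserves $M$ setwise and fixes $C\cup\pi(Cc)\cup y$ pointwise also fixes $F(c,y)$.

Suppose not. Then there is also no such $C$ for any image of $c$ under an automorphism preserving $M$. We construct such images $c_\eta$ and countable models $M_m\prec M$, starting with $c_\emptyset=c$ and any $M_0$. For $\eta$ of length $m$, choose $y_\eta\in M$ and an automorphism $\tau$ which preserves $M$, fixes $M_m\cup\pi(M_mc_\eta)\cup y_\eta$, and moves $F(c_\eta,y_\eta)$. Put $c_{\eta j}=\tau^j(c_\eta)$. These tuples have the type of $c_\eta$ over $M_m\cup P$. The values $F(c_{\eta j},y_\eta)$ are distinct, since $\tau$ preserves a linear order. Let $M_{m+1}$ contain $M_m$ and all these $y_\eta$. Lemma \ref{straight} now gives a tree of type I, a contradiction.

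Let $C$ be as claimed, and let $d^*$ enumerate $\pi(Cc)$. Fix $y\in M$. Every automorphism fixing $Md^*$ fixes $F(c,y)$. Hence $F(c,y)=h(d,r_0)$ for some $P$-function $h$, finite $d\subseteq d^*$ and $r_0\in P^M$. The set $\{r\in P^M:h(d,r)=h(d,r_0)\}$ is definable in $M[d^*]$. By the claim, it is invariant under $\Aut(M[d^*]/Cy)$. So it is definable in $M[d^*]$ over $Cy$. By $\aleph_1$-saturation of $M\langle c\rangle$, finitely many choices of $h$, $d$ and the defining formula suffice for all $y$.
\end{proof}

\begin{co}\label{control}
Assume that there is no tree of type I, and fix $M$ and $c$. Let $C\subseteq M$ be a countable set containing the tuple $a$ of Lemma \ref{finite} for every $F$. Let $d$ enumerate $\pi(Cc)$.
\begin{enumerate}
\item $\pi(Mc)\subseteq\dcl(Md)$.
\item Let $C\subseteq D\subseteq M$. If an automorphism $\tau$ of $\cC$ preserves $M$ and fixes $Dd$ pointwise, then $\tau(c)$ and $c$ have the same type over $D\cup P$. This remains true in all models of the theory of $M\langle c\rangle$ with constants for $C$.
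\item For $F$ and $a$ as in the lemma, $F(c,y)$ takes finitely many values as $y$ ranges over the realizations in $M$ of one type over $a\cup P$.
\end{enumerate}
\end{co}

\begin{proof}
(1) is immediate. In (2), $\tau$ induces an automorphism of $M[d]$. So it fixes $F(c,y)$ for every $F$ and $y\in D$, that is, it fixes $\pi(Dc)$. The conclusions of Lemma \ref{finite} used here are first order. In (3), the sets $\rho_l(y,P^M)$ depend only on $\tp(y/aP)$, by Lemma \ref{expand}(2).
\end{proof}

\subsection{Unsettled formulas}

\begin{de}
The formula $\varphi(c,y)$ is \emph{settled} over $M$ if $\varphi(c,M)$ is definable with parameters in $M[d]$, for some finite $d\in\pi(Mc)$.

A tuple $w$ \emph{reads} $\varphi(c,y)$ on $M$ via a $P$-function $G$ if $G(w,y)\ne G(w,y')$ for all $y,y'\in M$ separated by $\varphi(c,\cdot)$. A \emph{decoder} over $M$ is a consistent formula $\theta(w)$ over $M\cup\pi(Mc)$, all of whose realizations read $\varphi(c,y)$ on $M$ via the same $G$.
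\end{de}

Whether $\varphi(c,y)$ is settled depends only on the theory of $M\langle c\rangle$.

\begin{lem}\label{unsettled}
Assume that there is no tree of type I, and that $|S_*(M\cup N)|>|M\cup N|^{\aleph_0}$. Then some formula is unsettled over $M$.
\end{lem}

\begin{proof}
Let $c$ realize a type in $S_*(M\cup N)$, so that $\pi(Mc)\subseteq N$. Take $d$ as in Corollary \ref{control}. By (1) there, an automorphism fixing $Md$ is a $P$-map on $Mc$. So $\tp(c/M\cup N)$ is determined by the countable tuple $d$ from $N$, together with the sets $\varphi(cd_0,M)$ for finite $d_0\subseteq d$. If all these formulas are settled, then each of these sets is specified by finitely many parameters from $M\cup N$. This leaves at most $|M\cup N|^{\aleph_0}$ types.
\end{proof}

The next lemma is the only place where stability of models is used.

\begin{lem}\label{decoder}
Assume that models are stable. If $\varphi(c,y)$ is unsettled over some model, then there is a model over which it is unsettled and has a decoder.
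\end{lem}

\begin{proof}
First note that if $\varphi(c,y)$ is settled over $M$, then some tuple of $M$ reads it on $M$. Indeed, let $\varphi(c,M)$ be defined in $M[d]$ by a formula with parameter $a$. By Lemma \ref{expand}(2), in every model of the theory of $M[d]$, the truth of this formula at $y$ depends only on the values of the $P$-functions at $(a,y)$. By compactness, one $P$-function suffices.

Let $\varphi(c,y)$ be unsettled over $M_0$, which we may take to be countable. If some $a\in M_0$ reads it on $M_0$, then $w=a$ is a decoder. Otherwise, we try to build a chain of countable models $M_n$ such that $\pi(M_nc)\subseteq M_{n+1}$, and no tuple of $M_n$ reads $\varphi(c,y)$ on $M_n$.

Given $M_n$, the formula is unsettled over it, by the first paragraph. If it has a decoder over $M_n$, we are done. If not, each of the countably many sets
\[
\{G(w,y)\ne G(w,y'): y,y'\in M_n\text{ are separated by }\varphi(c,\cdot)\}
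\]
is non-principal over the countable set $M_n\cup\pi(M_nc)$. The omitting types theorem gives a countable model $M_{n+1}$ which contains this set and omits all of them. No tuple of $M_{n+1}$ reads $\varphi(c,y)$ on $M_n$, and so none reads it on $M_{n+1}$.

Suppose that this goes on forever, and let $M=\bigcup_nM_n$. Then $\pi(Mc)\subseteq M$, so $\tp(c/M)\in S_*(M)$. This type is definable by Lemma \ref{cm}. So some tuple of $M$ reads $\varphi(c,y)$ on $M$. That tuple lies in some $M_n$, a contradiction.
\end{proof}

\begin{lem}\label{typeII}
Assume that there is no tree of type I, and that $\varphi(c,y)$ is unsettled and has a decoder over $M$. Then there is a tree of type II.
\end{lem}

\begin{proof}
Take $C$ and $d$ as in Corollary \ref{control}. Enlarging $C$, we may assume that the decoder is $\theta(w,d_0,a)$, with $a\in C$ and $d_0$ a finite part of $d$. Let $G$ be its $P$-function. We add constants for $C$ to all the structures below. Our assumptions then hold in every model of the theory of $M\langle c\rangle$. Put $R=\varphi(c,M)$.

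\medskip\noindent\emph{Step 1. We may assume that $M$ is countable and that $R$ has uncountably many images under $\Aut(M[d])$.}

This is the argument of the Kueker--Reyes theorem. Pass to a special model of the theory of $M\langle c\rangle$. As $R$ is not definable in $M[d]$, for every finite tuple some automorphism of $M[d]$ fixes that tuple and moves $R$. Take a countable elementary substructure which, for each of its finite tuples, is closed under one such automorphism and its inverse, and contains a witness that $R$ is moved. For this countable model, the stabilizer of $R$ is a closed subgroup of the Polish group $\Aut(M[d])$ with empty interior. By the Baire category theorem, it has uncountable index.

\medskip\noindent\emph{Step 2. Copies of the decoder.}

Let $B^0=M$. Let $B^{k+1}$ be an ultrapower of $B^k$ which realizes all types over $B^k$ in countably many variables. Every expansion of $M$ extends canonically to an elementary chain of expansions of the $B^k$. In particular, the predicates of $M[d]$ describe a complete type over $P^{B^k}$, and hence over $B^k$. Let $\bar d^k\in B^{k+1}$ realize this type, and let $d^k$ be the part corresponding to $d_0$. Choose $w^k\in B^{k+1}$ satisfying $\theta(w^k,d^k,a)$.

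Let $\mathcal B$ be the $L$-structure $\bigcup_kB^k$, with predicates for the $B^k$ and constants for $C$, the $\bar d^k$ and the $w^k$. Only countably many relations on $B^0$ are definable in $\mathcal B$ with parameters from $B^0$. By Step 1, we may replace $M\langle c\rangle$ by its image under an automorphism of $M[d]$ so that $R$ is not among them. This does not change $\mathcal B$.

Extend the predicates of $M\langle c\rangle$ canonically to each $B^k$. Take a special elementary extension of $\mathcal B$ together with these predicates, with cardinality of uncountable cofinality. We keep the notation $\mathcal B$, $B^k$, $R$ for this extension, and place it in $\cC$. Choose $c^k\in\cC$ such that $c^k\bar d^k$ realizes over $B^k$ the type that the predicates describe for $cd$. Then:
\begin{itemize}
\item $\varphi(c^k,B^0)=R$, and $R$ is not definable in $\mathcal B$ with parameters from $B^0$;
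\item $\theta(w,d^k,a)$ is a decoder for $\varphi(c^k,y)$ over $B^k$;
\item Corollary \ref{control}(2) applies to $B^k$, $c^k$ and $\bar d^k$.
\end{itemize}

\medskip\noindent\emph{Step 3. For every countable $D\subseteq B^0$ there are $y_i\in B^0$ $(i<\omega)$ and $\tau\in\Aut(\mathcal B/D)$ such that $\tau(y_i)=y_{i+1}$, and $R$ separates $y_0$ from every $y_i$ with $i>0$.}

Work in the structure induced by $\mathcal B$ on $B^0$, and enlarge $D$ to a countable elementary substructure. By saturation, $R$ separates two tuples $y,y'$ with the same type over $D$. Let $y_1,y_2,\dots$ be a Morley sequence over $Dyy'$ in a global coheir of this type. Passing to a subsequence, assume that $R$ is constant on it. Let $y_0$ be whichever of $y,y'$ has the opposite truth value. The sequence $(y_i)_{i<\omega}$ is indiscernible over $D$, and strong $\aleph_1$-homogeneity gives $\tau$.

\medskip\noindent\emph{Step 4. The tree.}

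We construct countable models $C\subseteq M_0\preceq M_1\preceq\dots\prec B^0$, and automorphisms $\gamma_\eta$ of $\cC$ which restrict to automorphisms of $\mathcal B$. Let $\gamma_\emptyset=\id$. For $\eta$ of length $m$, apply Step 3 to $D=M_m$ and the relation $\gamma_\eta R$. This gives tuples $y_{\eta,i}$ and an automorphism $\tau$, which we extend to $\cC$. Put $\gamma_{\eta j}=\tau^j\gamma_\eta$. Let $M_{m+1}$ contain $M_m$ and all these $y_{\eta,i}$.

Put $b^k_\eta=(\gamma_\eta c^k,w^0,\dots,w^{k-1})$. Since $w^0,\dots,w^{k-1}\in B^k$, Corollary \ref{control}(2) shows that $b^k_{\eta j}$ and $b^k_\eta$ have the same type over $M_{|\eta|}\cup P$. Apply Lemma \ref{straight} for each $k$ to obtain the maps $\sigma^k_\eta$. Let $W$ be a countable model containing the $M_m$, the ranges of these maps, and all $c^k,w^k,d^k$.

Clause (a) holds by the choice of $w^k$. The map $\sigma^k_\eta$ extends to a $P$-map which fixes $w^l$ for $l<k$ and sends $\gamma_\eta c^k$ to $c^k$. This gives (b). It also gives (c), because $\theta(w,d^k,a)$ is a decoder for $\varphi(\gamma_\eta c^k,y)$. Finally, $\gamma_{\eta j}R$ separates $y_{\eta,j}$ from $y_{\eta,i}$ for $i>j$, which gives (d).
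\end{proof}

\section{Many models}\label{sec:many}

\begin{theorem}\label{many}
If there is a tree of type I or II, then for every $\mu\ge\aleph_1$, some $N$ of cardinality $\mu$ has at least $\mu^{\aleph_1}$ lifts of cardinality $\mu$.
\end{theorem}

The proof occupies this section. Fix such a tree.

\subsection{The direct systems}

Partition the countable limit ordinals into stationary sets $S_\zeta$, $\zeta<\omega_1$. For each limit $\delta$, fix an increasing cofinal sequence $(\delta(m))_{m<\omega}$, and put $\delta[m]=(\delta(0),\dots,\delta(m))$. A \emph{node} is a nonempty finite increasing sequence of countable ordinals.

The parameters will be indexed by $E=\omega_1\times\omega_1\times(\omega\cup\{*\})$. For $\delta\in S_\zeta$, put
\[
x_{\delta,*}=(\zeta,\delta,*),\qquad x_{\delta,m}=(\zeta,\delta(m+2),m).
\]
An assignment $\mathbf j:E\to\omega$ determines $k_\delta=\mathbf j(x_{\delta,*})$ and a sequence $\eta_\delta$, with $\eta_\delta(m)=\mathbf j(x_{\delta,m})$.

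Choose an increasing elementary chain of special models $K_\alpha$, $\alpha<\omega_1$, with $\cf|K_\alpha|>\aleph_0+\sum_{\beta<\alpha}|K_\beta|$. Let $(W^*,M^*_m,\sigma^k_\eta)$ be a $(\sum_\alpha|K_\alpha|)^+$-saturated elementary extension of $(W,M_m,\sigma^k_\eta)$. Each extended $\sigma^k_\eta$ is elementary on $M^*_{|\eta|}$ and fixes its $P$-part. Clause (c), when assumed, remains true.

For each node $s=(\alpha_0,\dots,\alpha_m)$, choose an elementary embedding
\[
e_s:K_{\alpha_m}\to M_m^*
\]
whose range contains $M_m$, and which extends $e_{s'}$ for all shorter initial segments $s'$ of $s$. To do so, first realize in $K_{\alpha_m}$ the pullback of the type of $M_m$ over the range of the previous embedding. Then use the saturation of $M^*_m$.

For a limit $\delta$, let $e_\delta=\bigcup_me_{\delta[m]}$. By saturation of $K_\delta$, extend $e_\delta^{-1}$ to an elementary map $\iota_\delta$ into $K_\delta$ whose domain contains $W$ and all the sets $\sigma^k_\eta e_\delta(K_{\delta(|\eta|)})$. None of these choices depends on $\mathbf j$.

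\begin{lem}\label{system}
For every $\mathbf j:E\to\omega$ there are a commuting system of $P$-maps $t_{\alpha\beta}:K_\alpha\to K_\beta$ $(\alpha\le\beta<\omega_1)$, and automorphisms $h_s$ of $K_{\max s}$ over its $P$-part, such that for all limit $\delta$ and all $m$,
\begin{equation}\label{eq:t}
t_{\delta(m),\delta}=\iota_\delta\circ\sigma^{k_\delta}_{\eta_\delta\rest m}\circ e_{\delta[m]}\circ h_{\delta[m]}.
\end{equation}
Moreover, each $t_{\alpha\beta}$ and each $h_s$ depends only on a fixed finite set of coordinates of $\mathbf j$.
\end{lem}

\begin{proof}
By induction on $\beta$, we define the $t_{\alpha\beta}$, and then the $h_s$ with $\max s=\beta$. We require that $h_s=\id$ if $s$ has length one, and that
\begin{equation}\label{eq:h}
h_{s\beta}\circ t_{\max s,\beta}=h_s\qquad\text{whenever }\max s<\beta .
\end{equation}
Let $t_{\beta\beta}=\id$. For a successor $\beta$, let $t_{\beta-1,\beta}$ be the inclusion. For a limit $\delta$, use \eqref{eq:t}. The maps $t_{\delta(m),\delta}$ are compatible, by \eqref{eq:h} and the coherence of the $e_s$ and of the $\sigma^k_\eta$. In both cases the remaining maps are obtained by composition.

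Given $h_s$, the map $h_s\circ t_{\max s,\beta}^{-1}$ is a $P$-map between subsets of $K_\beta$ of size less than $\cf|K_\beta|$. By Lemma \ref{maps}(4), it extends to an automorphism $h_{s\beta}$. We select this extension by a choice function fixed in advance. Then each map is determined by finitely many earlier maps and finitely many coordinates of $\mathbf j$. This proves the last assertion.
\end{proof}

For a node $s$ of length $m+1$ and $y\in M_m$, put $[s,y]=h_s^{-1}e_s^{-1}(y)\in K_{\max s}$. By \eqref{eq:t},
\begin{equation}\label{eq:pool}
t_{\delta(m),\delta}\bigl([\delta[m],y]\bigr)=\iota_\delta\,\sigma^{k_\delta}_{\eta_\delta\rest m}(y).
\end{equation}
The point is that one tuple $[s,y]$ serves all $\delta$ whose ladder begins with $s$.

\subsection{Substituting indiscernibles}

For limit $\delta$ and $\eta\in\omega^m$, define tuples in $P^{K_\delta}$ by
\[
p_{\delta,m}(\eta,j)=\iota_\delta F(c,\sigma_{\eta j}y_\eta)\ \text{ in type I},\qquad
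p_{\delta,m}(l,\eta,i)=\iota_\delta G(w^l,y_{\eta,i})\ \text{ in type II}.
\]
These do not depend on $\mathbf j$.

Let $\mathcal K$ be the many-sorted structure with sorts $(\omega,<)$ and the $L$-structures $K_\alpha$. Equip it with the inclusions, an injection $\omega\to P^{K_0}$, and symbols for those of the following that apply:
\[
t_{\alpha\beta},\quad [s,a],\quad[s,y_\eta],\quad[s,y_{\eta,i}],\quad
\iota_\delta c,\quad\iota_\delta c^k,\quad\iota_\delta w^k,\quad\iota_\delta d^k,\quad p_{\delta,m}.
\]
There is one symbol for each choice of the ordinals, the node and the length of $\eta$. The integers $k,l,i,j$, the entries of $\eta$, and the finitely many relevant coordinates of $\mathbf j$ are arguments of sort $\omega$. Add Skolem functions. The resulting language has size $\aleph_1$.

Order $J=E\times\mu\times\mathbb Q$ lexicographically, using any linear order on $E$. Let $\mathcal K(J)\equiv\mathcal K$ be the Skolem hull of an increasing indiscernible sequence $(z_u)_{u\in J}$ in the sort $\omega$. Let $N$ be the union of the $P$-parts of its sorts $K_\alpha$.

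For $g:\omega_1\to\mu$, substitute $z_{(x,g(\zeta),0)}$ for $\mathbf j(x)$, where $\zeta$ is the first coordinate of $x$. The properties of the maps $t_{\alpha\beta}$ are first order in $\mathcal K$. So we obtain a commuting system of elementary embeddings which fix the $P$-parts. Its direct limit $M^g$ is a lift of $N$, and $|M^g|=|N|=\mu$. Let $M^g_{<\gamma}$ be the union of the images of the sorts $K_\alpha$ with $\alpha<\gamma$. We identify elements with their images in $M^g$.

\subsection{Non-isomorphism}

Suppose that $g(\zeta)\ne g'(\zeta)$, and that $f:M^g\to M^{g'}$ is an isomorphism over $N$. We derive a contradiction. From now on, $x$ ranges over the members of $E$ with first coordinate $\zeta$, and $z_{x,q}$ stands for $z_{(x,g(\zeta),q)}$.

Let $\tau_x$ be the automorphism of $\mathcal K(J)$ which sends each $z_{x,q}$ to $z_{x,q+1}$ and fixes the other generators. It fixes all the parameters of $M^{g'}$, so it acts on $M^{g'}$. Put $\hat\tau_x=f^{-1}\tau_xf\in\Aut(M^g)$. Then:
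\begin{itemize}
\item $\hat\tau_x$ agrees with $\tau_x$ on $N$;
\item each element of $M^g$ is moved by only finitely many $\hat\tau_x$, since its image under $f$ is a term in finitely many generators.
\end{itemize}

For $\gamma<\omega_1$, let $E_\gamma$ be the countable set of those $x$ whose second coordinate is below $\gamma$. Let $Y_\gamma$ be the countable set of tuples of $M^g$ of the form $[s,a]$, $[s,y_\eta]$ or $[s,y_{\eta,i}]$, where $\max s<\gamma$, and where $i$ and the entries of $\eta$ are among the $z_{x,q}$ with $x\in E_\gamma$. These sets increase continuously with $\gamma$. So there is a club $\Gamma\subseteq\omega_1$ such that, for all $\gamma\in\Gamma$ and $y\in Y_\gamma$,
\begin{equation}\label{eq:club}
\hat\tau_x(y)=y\ \text{ for }x\notin E_\gamma,\qquad
\hat\tau_x(y)\in M^g_{<\gamma}\ \text{ for all }x .
\end{equation}
Fix a limit point $\delta$ of $\Gamma$ which lies in $S_\zeta$.

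\medskip\noindent\emph{Type I.} For infinitely many $m$ there is $\gamma\in\Gamma$ with $\delta(m+1)<\gamma\le\delta(m+2)$. Choose such $m$ and $\gamma$ so that $\hat\tau_x$ fixes $\iota_\delta c$, where $x=x_{\delta,m}$. Put $\eta=\eta_\delta\rest m$ and $y=[\delta[m+1],y_\eta]$. Then $y\in Y_\gamma$ and $x\notin E_\gamma$, so $\hat\tau_x$ fixes $y$. By \eqref{eq:pool},
\[
F(\iota_\delta c,y)=p_{\delta,m}(\eta,z_{x,0}).
\]
The left side is fixed by $\hat\tau_x$. The right side is sent to $p_{\delta,m}(\eta,z_{x,1})$, which is different from it. This is a contradiction.

\medskip\noindent\emph{Type II.} Put $x_*=x_{\delta,*}$, $k=z_{x_*,0}$ and $l=z_{x_*,-1}$. Thus $k=k_\delta$, $l<k$ and $\tau_{x_*}(l)=k$. Since $x_*\notin E_\delta$, the automorphism $\hat\tau_{x_*}$ fixes $Y_\delta$ pointwise. In particular it fixes $[\delta[0],a]=\iota_\delta a$. Let
\[
w=\hat\tau_{x_*}(\iota_\delta w^l).
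\]
By (a), $\theta(w,\iota_\delta d^k,\iota_\delta a)$ holds.

Choose $m$ such that $\hat\tau_x$ fixes $w$ and $\iota_\delta c^k$, where $x=x_{\delta,m}$. Put $\eta=\eta_\delta\rest m$. For $q=0,1$, let $v_q=[\delta[m+1],y_{\eta,z_{x,q}}]\in Y_\delta$. By \eqref{eq:pool} and (b), we have $G(\iota_\delta w^l,v_q)=p_{\delta,m}(l,\eta,z_{x,q})$. Applying $\hat\tau_{x_*}$ gives
\[
G(w,v_q)=p_{\delta,m}(k,\eta,z_{x,q})\qquad(q=0,1).
\]
Let $v=\hat\tau_x(v_0)$. Applying $\hat\tau_x$ to the equation for $q=0$ gives
\[
G(w,v)=p_{\delta,m}(k,\eta,z_{x,1})=G(w,v_1).
\]

By (d), $\varphi(\iota_\delta c^k,\cdot)$ separates $v_0$ from $v_1$. Since $\hat\tau_x$ fixes $\iota_\delta c^k$, it also separates $v$ from $v_1$. By \eqref{eq:club}, both tuples lie in $M^g_{<\delta}$, and so in the range of some $t_{\delta(m'),\delta}$. By \eqref{eq:t}, clause (c) holds on this range in $\mathcal K$, for all values of the parameters. Hence it holds there in $\mathcal K(J)$. It gives $G(w,v)\ne G(w,v_1)$, a contradiction.

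\medskip
So the $\mu^{\aleph_1}$ lifts $M^g$ are pairwise non-isomorphic over $N$. This proves Theorem \ref{many}.\qed

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cm} and the discussion after it, we may assume Hypothesis \ref{hyp2} and that some $M\cup N$ has too many types. If there is no tree of type I, then Lemmas \ref{unsettled}, \ref{decoder} and \ref{typeII} give a tree of type II. In either case, Theorem \ref{many} applies.
\end{proof}

\section{Consequences of instability of models}\label{sec:models}

We now prove Theorem \ref{main2}. By Theorem \ref{many}, we may assume that there is no tree of type I. Fix a model $M$ and a type $\tp(c/M)\in S_*(M)$ such that some $\varphi(c,M)$ is not definable. For $v=(y,y')$, let $\psi(x,v)$ say that $\varphi(x,\cdot)$ separates $y$ from $y'$.

\begin{lem}\label{sequence}
There is an indiscernible sequence $(u_i,v_i)_{i<\omega_1}$ such that:
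\begin{enumerate}
\item $\psi(u_j,v_i)$ holds if and only if $j>i$;
\item an infinite sequence with the same Ehrenfeucht--Mostowski type as $(u_i)$ which is indiscernible over a set $B$ is indiscernible over $B\cup P$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\pi(Mc)\subseteq M$, so the structures $M[d]$ of Lemma \ref{finite} are definable in $M$. Take the least $r$ in that lemma. We obtain a countable $C\subseteq M$ and, for each $P$-function $F$, finitely many $C$-definable functions $f_{F,l}$ such that $F(c,y)\in\{f_{F,l}(y)\}_l$ for all $y\in M$. Name $C$, and add Skolem functions to $M$.

Any finitely many $L$-formulas over $M$ that hold of $c$ are satisfied in $M$. Also, given $u_0,\dots,u_i\in M$, there is $v\in M$ such that $\psi(c,v)$ holds and $\psi(u_j,v)$ fails for all $j\le i$. Otherwise $\varphi(c,M)$ would be a Boolean combination of the sets $\varphi(u_j,M)$.

Use these two facts alternately, and apply Ramsey's theorem and compactness. We get a sequence $(u_i,v_i)_{i<\omega_1}$, indiscernible in the Skolem language, which satisfies (1) and
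\[
F(u_i,y)\in\{f_{F,l}(y)\}_l\qquad\text{for all $F$ and all }y\in C_i .
\]
Here $C_i$ is the Skolem hull of $\{u_j,v_j:j<i\}$. Removing the last tuple repeatedly, we see that $\pi(C_iu_{i_1}\dots u_{i_r})\subseteq C_i$ for $i\le i_1<\dots<i_r$. So $(u_j)_{j\ge i}$ is $L$-indiscernible over $C_i\cup P$.

For (2), we may assume that $B$ is a finite tuple $b$. By compactness and an automorphism, we may also assume that the sequence is $(u_i)_{i<\omega_1}$ itself. Let $F$ be a $P$-function. Apply Corollary \ref{control}(3) to $b$ and the model $\bigcup_iC_i$. The parameter $a$ lies in some $C_i$. So $F(b,\bar u)$ takes finitely many values on the increasing tuples $\bar u$ from $(u_j)_{j\ge i}$. By Ramsey's theorem and indiscernibility over $b$, it is constant on all increasing tuples. Since $F$ was arbitrary, (2) follows.
\end{proof}

\begin{prop}\label{saturation}
Let $\chi$ be a singular strong limit cardinal, and let $\kappa<\cf\chi$ be regular and uncountable. The special model of $T^P$ of cardinality $\chi$ has a lift of cardinality $\chi$ which is $\kappa$-saturated but not $\kappa^+$-saturated.
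\end{prop}

\begin{proof}
Stretch $(u_i)$ to a sequence $I$ of order type $\kappa+\kappa^*$. Write $u_\zeta$ and $u'_\zeta$ for its $\zeta$-th terms from the left and from the right. Let $I_\zeta$ be the closed interval between them. By Lemma \ref{sequence}(1), the set
\[
q(v)=\{\neg\psi(u_\zeta,v)\wedge\psi(u'_\zeta,v):\zeta<\kappa\}
\]
is consistent.

Call an increasing sequence of sets $(A_\zeta)_{\zeta<\kappa}$ \emph{admissible} if, for each $\zeta$, the set $A_\zeta$ contains $I\setminus I_\zeta$, and $I_\zeta$ is indiscernible over $A_\zeta$. The union of an admissible sequence contains $I$ and omits $q$. The sequence $A_\zeta=I\setminus I_\zeta$ is admissible, and admissibility is preserved by coordinatewise increasing unions. By Lemma \ref{sequence}(2), it is also preserved when we add a subset of $P$ to all the $A_\zeta$.

We claim that every type $p$ over some $A_{\zeta_0}$ has a realization $b$ such that $I_\zeta$ is indiscernible over $A_\zeta b$ for all $\zeta\ge\zeta_0$. By compactness, it suffices to treat $\zeta_0<\dots<\zeta_r$. Start with any realization $b$ of $p$, and modify it for $t=0,\dots,r$ as follows. Extract from $I_{\zeta_t}$ a sequence $I'$ of the same order type which is indiscernible over $A_{\zeta_t}b$. Some automorphism over $A_{\zeta_t}$ sends $I'$ to $I_{\zeta_t}$. Replace $b$ by its image. This preserves $p$ and secures the condition at $\zeta_t$.

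If $t>0$, then $I_{\zeta_t}$ was already indiscernible over $A_{\zeta_{t-1}}\cup(I\setminus I_{\zeta_t})\cup b$. So $\tp(b/A_{\zeta_{t-1}}\cup I)$ is unchanged, and the earlier conditions persist. This proves the claim. Adding $b$ to $A_\zeta$ for all $\zeta\ge\zeta_0$ preserves admissibility.

Every subset of $\bigcup_\zeta A_\zeta$ of size less than $\kappa$ lies in some $A_\zeta$. Let $\nu\ge\kappa$, and take an admissible sequence whose union has size at most $2^\nu$. Applying the operations above in $\nu^+$ rounds, we extend it to one whose union is a $\kappa$-saturated model of size at most $2^\nu$ with a $\nu^+$-saturated $P$-part.

Repeat this along a sufficiently fast increasing sequence of cardinals $\nu$, cofinal in $\chi$ and of length $\cf\chi$. The resulting model has cardinality $\chi$, is $\kappa$-saturated, and omits $q$. Its $P$-part is special of cardinality $\chi$.
\end{proof}

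\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mu$ be any singular strong limit cardinal such that there are at least $\lambda$ regular uncountable cardinals below $\cf\mu$. Apply Proposition \ref{saturation} with $\chi=\mu$. Different values of $\kappa$ give non-isomorphic lifts of the same model.
\end{proof}

\section{Existence property}

We finish with a consequence for Gaifman's question. Hypothesis \ref{hyp2} is no longer assumed. The next argument is the first step of the induction on cardinality in \cite{Sh86,SU25}.

\begin{prop}\label{exist}
If $T$ is $2$-stable, then every $N\models T^P$ of cardinality at most $\aleph_2$ has a lift.
\end{prop}

\begin{proof}
By omitting types, every countable complete set lies in a countable model with the same $P$-part \cite[Lemma 1.6]{Pil}. We show that a set $A=M\cup N$ of size $\aleph_1$, with $P^M\preceq N$, lies in a model of size $\aleph_1$ with $P$-part $N$.

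Write $A$ as a continuous union of countable elementary substructures $A_\beta$. These are complete. By Lemma \ref{cm}, every type in $S_*(A_\beta)$ is definable. Consistency and membership in $S_*$ are first order properties of the definitions, by quantifier elimination. So the same definitions give a \emph{canonical} extension of the type in $S_*(A)$.

We build a continuous chain of countable models $M_\beta\supseteq A_\beta$, with $P^{M_\beta}=P^{A_\beta}$, whose types over $A$ are the canonical extensions of their types over $A_\beta$. Given $M_\beta$, the set $M_\beta\cup A_{\beta+1}$ is complete. Extend it to a countable model with the same $P$-part. Then move this model over $M_\beta\cup A_{\beta+1}$ so that its type over $A$ is canonical. This is possible because the type of $M_\beta$ is already canonical. The union of the chain is the required model.

Now take a continuous elementary chain with union $N$, whose first member is countable and whose members have size at most $\aleph_1$. Lifting its members one after another, and taking unions at limits, gives a lift of $N$.
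\end{proof}

\begin{co}\label{co:zhang}
Suppose that one cardinal bounds the number of lifts of cardinality $|N|$ of every $N\models T^P$. Then $T$ is $2$-stable, and every model of $T^P$ of cardinality at most $\aleph_2$ has a lift.
\end{co}

\begin{proof}
Models are stable by Theorem \ref{main2}. So $T$ is $2$-stable by Theorem \ref{main}, and Proposition \ref{exist} applies.
\end{proof}

Under Hypothesis \ref{hyp1}, this answers the question of \cite{Zh} negatively whenever existence fails in cardinality at most $\aleph_2$. We expect the count of Theorem \ref{main} to persist at the higher levels.

\begin{con}
Suppose that the models of $T$ are stable over $P$, and that $T$ is $n$-unstable over $P$ for some $n$. Then for every $\mu\ge\aleph_\omega$, some $N$ of cardinality $\mu$ has at least $\mu^{\aleph_1}$ lifts of cardinality $\mu$.
\end{con}

\end{document}
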